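# Critical aspect ratio of vertical convection in Rayleigh-Taylor instability

Claude

*Autonomous unpublished manuscript*

Abstract

Experiments show that the surface pattern drawn by a sinking heavy solution changes from a fractal to cells near $r/h=1$, when one vertical convection gives way to several. Here $r$ is the radius of the case and $h$ is the depth. I derive this change of the convection from the linearized Navier-Stokes equations with no-slip walls. For every unstable density profile and every viscosity, the fastest axisymmetric mode is not a single convection at $r/h\ge1.321$. This constant cannot be lowered to 1.28. For a uniform density gradient, the transition is enclosed by explicit bounds at all viscosities. It lies on a straight line $r\propto h$ whose slope depends on the viscosity and the droplet mass, so $r=h$ is not universal. A bound on the horizontal scale is also proved for non-circular cases.

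Keywords: Pattern formation, Convection, Aspect ratio, Rayleigh-Taylor instability

## 1. INTRODUCTION

Buoyancy organizes a fluid into convections, and the container decides how many of them appear. This has long been studied for Benard convection, numerically in cylinders [1] and exactly for two-dimensional rolls between stress-free plates [2].

Shimokawa and Ohta found that a heavy droplet spreading on a lighter solution leaves a fractal on the surface as it sinks [3]. Shimokawa then observed that the fractal appears at $r<h$, with one central sinking point, and that a cell pattern appears at $r>h$, with several [4]. The boundary $r=h$ was empirical, and its dependence on viscosity was left open. Later studies treated the sizes of the cells [5] and the fingers around the fractal [6].

Linear Rayleigh-Taylor modes in cylinders have been calculated for particular profiles: a uniform gradient [7], a diffuse interface [8] and a sharp interface [9,10]. To my knowledge, no limit on the aspect ratio that holds for all profiles has been given. Such a limit is needed here, because the profile under the droplet is unknown.

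In this paper, I prove such a limit, show that it is nearly optimal, and determine how the transition moves with viscosity. The results concern the linear modes of the vertical flow. The association of a single convection with the fractal is taken from the experiment [4].

## 2. THEORETICAL PROCEDURE

The liquid has viscosity $\mu$ and reference density $\rho_0$. Lengths are measured by $h$ and time by $\rho_0h^2/\mu$. The liquid fills $\Omega\times(0,1)$, where $\Omega$ is a bounded connected Lipschitz domain and $z$ points downward from the surface. For a beaker, $\Omega$ is a disc of radius $\Gamma=r/h$, with radial coordinate $x$. The velocity $\mathbf u=(\mathbf v,w)$ vanishes on the side wall and the bottom. The surface is flat and stress-free, and diffusion is neglected.

The basic density $\rho_0\varrho(z)$ is non-increasing, non-constant, and bounded between positive constants. Put $q=-(g\rho_0^2h^3/\mu^2)\varrho'\ge0$. Sharp interfaces are allowed and give delta functions in $q$. A mode proportional to $e^{\lambda t}$ satisfies

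$$\lambda\varrho\,\mathbf u=-\nabla p+\Delta\mathbf u+\frac q\lambda\,w\,\mathbf e_z,\qquad \nabla\cdot\mathbf u=0. \tag{1}$$

By *uniform gradient* I mean the Boussinesq problem with $\varrho=1$ in (1) and constant $q=G=g\rho_0\,\delta\rho\,h^3/\mu^2$. Here $\delta\rho$ is the density difference between the surface and the bottom.

I use the standard variational description of the growth rate [11,12]. Let $\langle\cdot\rangle$ be the mean over $\Omega$, and let

$$F(\mathbf u)=\int_0^1\Big\langle\lambda\varrho|\mathbf u|^2+|\nabla\mathbf u|^2-\frac q\lambda w^2\Big\rangle dz .$$

A divergence-free $H^1$ field is *admissible* if it vanishes on the wall and the bottom and has $w=0$ at the surface. The last term of $F$ is bounded by a multiple of $\|w\|_2\|\partial_zw\|_2$, so $F$ attains its minimum among admissible fields of unit $L^2$ norm. This minimum increases continuously and strictly with $\lambda>0$, from negative to positive values. Its zero is the largest growth rate, since the imaginary part of the energy identity excludes complex rates.

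From now on $\lambda$ is this rate and $\mathbf u$ is a fastest mode. Thus

$$F\ge0\ \text{ on admissible fields},\qquad F(\mathbf u)=0,\qquad w\not\equiv0. \tag{2}$$

The same statements hold within the axisymmetric fields in a beaker.

Next, I separate the horizontal scales. Let $\varphi_j$ be the non-constant Neumann eigenfunctions of $\Omega$, with eigenvalues $k_j^2$ and $\langle\varphi_i\varphi_j\rangle=\delta_{ij}$. Since $\langle w\rangle=0$, we have $w=\sum W_j(z)\varphi_j$. Incompressibility gives $W_j'=\langle\mathbf v\cdot\nabla\varphi_j\rangle$. Hence each $W_j$ belongs to

$$\mathcal H=\{W\in H^2(0,1):\ W(0)=W(1)=W'(1)=0\},$$

and $\mathbf v=\sum W_j'\nabla\varphi_j/k_j^2+\mathbf v^\perp$, where $\mathbf v^\perp$ is orthogonal to all $\nabla\varphi_j$.

Let $\nabla_h$ be the horizontal gradient and $\zeta$ the vertical vorticity. Because $\mathbf v=0$ on the wall, $\langle|\nabla_h\mathbf v|^2\rangle=\langle(\partial_zw)^2+\zeta^2\rangle$. Parseval's identity now gives, for any admissible field,

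$$F=\sum_jF_{k_j}(W_j)+\int_0^1\big\langle\lambda\varrho|\mathbf v^\perp|^2+|\partial_z\mathbf v^\perp|^2+\zeta^2\big\rangle dz, \tag{3}$$

where

$$F_k(W)=\frac{P(W)}{k^2}+k^2C(W)+2B(W)+\int_0^1\Big(\lambda\varrho-\frac q\lambda\Big)W^2dz,$$

$$P=\int_0^1(W''^2+\lambda\varrho W'^2)\,dz,\qquad B=\int_0^1W'^2dz,\qquad C=\int_0^1W^2dz .$$

I call a nonzero component *driving* if $F_{k_j}(W_j)\le0$. Such a component receives from gravity at least the power that it spends on its own growth and dissipation. By (2) and (3), a driving component always exists.

The gradient $q$ cancels when two wavenumbers are compared:

$$F_k(W)-F_l(W)=(l^2-k^2)\Big(\frac{P(W)}{k^2l^2}-C(W)\Big). \tag{4}$$

Define $\kappa>0$ by $\kappa^4=\min_{\mathcal H}P/C$. Without the term in $\lambda$, this is the eigenvalue problem of a pinned-clamped beam. Therefore

$$\kappa>\beta=3.92660\ldots,$$

where $\beta$ is the first positive root of $\tan\beta=\tanh\beta$.

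Finally, let $\xi_1=3.83171$, $\xi_2=7.01559,\dots$ be the positive zeros of $J_1$. Put

$$s_0=0,\qquad s_n=\sqrt{\xi_n\xi_{n+1}}\quad(n\ge1),$$

so that $s_1=5.18475$. These values and $n\pi<\xi_n<(n+\frac14)\pi$ give $\xi_{n+1}<2\xi_n$.

## 3. RESULTS AND DISCUSSION

I first consider the configuration of the case. No symmetry of the flow is assumed here.

**Theorem 1.** *For every density profile and viscosity, a fastest mode has the following properties.*

*(a) If $\Omega$ is star-shaped, then $\int\langle|\nabla_hw|^2\rangle dz\ge\kappa^2\int\langle w^2\rangle dz$.*

*(b) If $\Omega$ contains a disc of radius $\Gamma$ with $\kappa\Gamma>s_n$, $n\ge1$, then $F_k$ is positive definite for all $0<k\le\xi_n/\Gamma$. No component with such a wavenumber is driving.*

*Proof.* (a) I use a dilation argument of Pohozaev type. Take the star center as the origin of the horizontal position $\mathbf x$. For $0<\theta\le1$, the field $(\theta\mathbf v(\mathbf x/\theta,z),w(\mathbf x/\theta,z))$, extended by zero, is admissible. Its value of $F$ is $\theta^2(\theta^2X+\theta^{-2}Y+Z)$, where $Z$ is independent of $\theta$ and

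$$X=\int\langle|\partial_z\mathbf v|^2+\lambda\varrho|\mathbf v|^2\rangle dz,\qquad Y=\int\langle|\nabla_hw|^2\rangle dz .$$

By (2), $Z=-X-Y$ and $(1-\theta^2)(\theta^{-2}Y-X)\ge0$. Hence $Y\ge X$. Also $X\ge\sum P(W_j)/k_j^2$, so the Cauchy-Schwarz inequality gives

$$Y^2\ge XY\ge\kappa^4\sum\frac{C(W_j)}{k_j^2}\sum k_j^2C(W_j)\ge\kappa^4\Big(\sum C(W_j)\Big)^2 .$$

(b) On the disc, put $l_i=\xi_i/\Gamma$ and $\chi_i=J_0(l_ix)/J_0(\xi_i)$. These Neumann eigenfunctions of the disc all have mean square 1, and all equal 1 on its edge. For $i\ne j$ and $W\in\mathcal H$, the field

$$w=W(\chi_i-\chi_j),\qquad \mathbf v=W'\Big(\frac{\nabla\chi_i}{l_i^2}-\frac{\nabla\chi_j}{l_j^2}\Big) \tag{5}$$

is divergence-free and vanishes on the edge. (Sums of Bessel modes are used similarly to pin a contact line [10,13].) Extended by zero, it is admissible. Using (2), and (3) on the disc, we obtain

$$F_{l_i}(W)+F_{l_j}(W)\ge0. \tag{6}$$

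Let $W\ne0$. Since $l_nl_{n+1}<\kappa^2$, (4) gives $F_{l_n}(W)>F_{l_{n+1}}(W)$. Then (6) forces $F_{l_n}(W)>0$. For $k<l_n$, (4) gives $F_k(W)>F_{l_n}(W)>0$. ∎

Part (a) covers circular, star and triangular cases. In all of them, the wavelength corresponding to the root-mean-square horizontal wavenumber is less than $1.61h$. Part (b) applies to any shape, including a doughnut.

Next, I investigate the aspect ratio of a beaker. The droplet is placed at the center, so in the rest of the paper $\mathbf u$ is a fastest *axisymmetric* mode and $\lambda$ is its rate. Only radial eigenfunctions occur, and I relabel them as $\varphi_n=\chi_n$, $k_n=\xi_n/\Gamma$. The $n$-th component consists of $n$ concentric convections. Since (5) is axisymmetric, (6) and Theorem 1(b) remain valid.

Counting closed streamlines is not useful here, because weak eddies form in a no-slip corner [14]. I therefore compare the main circulation with the flow along the wall. With the stream function $\psi=\int_0^xw\,x'dx'$, define

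$$I=\int_0^1\Big[\int_0^\Gamma\psi(x,z)J_1(k_1x)\,dx\Big]\,\partial_xw(\Gamma,z)\,dz .$$

If $\psi$ has one sign across the radius at some depth, the two factors cannot have opposite signs there, since $\psi=\partial_x\psi=0$ and $\partial_x^2\psi=\Gamma\partial_xw$ at the wall. I call the convection **single** if $I>0$. Then liquid that sinks in the middle returns along the wall, in this weighted average. If $I<0$, a counter-rotating flow dominates at the wall. Theorem 3 below confirms that this definition agrees with the literal count when the bottom is stress-free.

**Theorem 2.**

*(a) For every profile and viscosity, the convection is not single if $\kappa\Gamma>s_1$. In particular, it is not single if*
$$r/h\ge1.321 .$$

*(b) For every bounded $q$, the convection is single if $r/h$ is small enough.*

*(c) For a uniform gradient and any viscosity, the $n$-th component is the only driving component if*
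$$s_{n-1}<\kappa\Gamma\le0.97\,s_n .$$
*The convection is single if $\kappa\Gamma\le0.97\,s_1$.*

The geometric means $s_n$ resemble the rule for the number of waves in a buckled, simply supported plate [15]. In the present problem the variables do not separate, and part (c) needs a bound on how the vertical shape changes with the wavenumber.

**Lemma.** *Let $\varrho=1$, and normalize functions in $\mathcal H$ by $C=1$. If $U$ minimizes $P$, then $B(U)<11.513$, and*

$$\beta^4+\pi^2\lambda\le\kappa^4\le\beta^4+11.513\lambda. \tag{7}$$

*If $W$ minimizes $P+\tau B$ with $\tau>0$, then $P(W)\le\kappa^4+0.44\tau$.*

*Proof.* The beam mode is $U_0=f_1-f_2$, where $f_1=\sin\beta z/\sin\beta$ and $f_2=\sinh\beta z/\sinh\beta$. With $\gamma=\beta\coth\beta=3.92965\ldots$, integration gives

$$\int f_1f_2=0,\qquad \int f_{1}^2=\frac12+\frac{\gamma^2-\gamma}{2\beta^2},\qquad \int f_{2}^2=\frac12-\frac{\gamma^2-\gamma}{2\beta^2}.$$

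Thus $C(U_0)=1$ and $B(U_0)=\beta^2\int(f_1^2-f_2^2)=\gamma^2-\gamma<11.513$. The chain

$$\beta^4+\lambda B(U)\le P(U)\le P(U_0)=\beta^4+\lambda B(U_0),$$

together with $B\ge\pi^2C$, proves the first two claims.

For the last claim, assume $W\ne\pm U$. Write $W=U\cos\alpha+V\sin\alpha$, with $V$ normalized and orthogonal to $U$ in $L^2$. I denote the bilinear form of a quadratic form by the same letter, so $P(U,V)=0$. The form $\tilde B=B-\pi^2C$ is non-negative. Put

$$\epsilon=\tilde B(U)<1.65,\qquad y=\tilde B(V),\qquad D=P(V)-\kappa^4\ge0 .$$

Two orthonormal functions vanishing at both ends satisfy $B(U)+B(V)\ge\pi^2+4\pi^2$. Hence $y\ge3\pi^2-\epsilon$, which gives $y/(y-\epsilon)<1.063$.

The function $W$ also minimizes $P-\kappa^4C+\tau\tilde B$, with minimum $\eta\le\tau\epsilon$. Testing its Euler equation with $V$ gives

$$(D+\tau y-\eta)\sin\alpha=-\tau\tilde B(U,V)\cos\alpha .$$

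Since $\tilde B(U,V)^2\le\epsilon y$,

$$P(W)-\kappa^4=D\sin^2\alpha\le\frac{D\tau^2\epsilon y}{(D+\tau(y-\epsilon))^2}\le\frac{\tau\epsilon y}{4(y-\epsilon)}<0.44\tau .\qquad∎$$

*Proof of Theorem 2.* Multiply (1) by the divergence-free field $(W_1'\nabla\varphi_1/k_1^2,\,W_1\varphi_1)$ and integrate by parts. This field is tangent to the boundary, vanishes on the bottom, and equals $W_1\mathbf e_z$ on the wall. By the orthogonality used in (3),

$$F_{k_1}(W_1)=\frac2\Gamma\int_0^1W_1\,\partial_xw(\Gamma,z)\,dz=\frac{4k_1}{\Gamma^3J_0(\xi_1)}\,I . \tag{8}$$

For rough profiles, the wall shear is understood in the usual weak sense, through this Green formula. The second equality follows by integrating $W_1=2\Gamma^{-2}\int\varphi_1\partial_x\psi\,dx$ by parts. Since $J_0(\xi_1)<0$, the convection is single exactly when $F_{k_1}(W_1)<0$.

We also need the following fact:

$$F_{k_i}\text{ positive definite for all }i\ne n\quad\Longrightarrow\quad F_{k_n}(W_n)<0. \tag{9}$$

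Otherwise (2) and (3) would give $w=W_n\varphi_n$. The no-slip condition would then give $w\equiv0$, contrary to (2).

(a) Apply Theorem 1(b) with $n=1$, and note that $s_1/\beta=1.3204\ldots$

(b) Let $\bar q$ be the essential supremum of $q$. By (2), $\lambda^2\le\bar q/\inf\varrho$ for all $\Gamma$. Fix $W\in\mathcal H$ with $C(W)=1$ and $\int qW^2\ge0.9\bar q$. As $\Gamma\to0$, (6) gives

$$0.9\,\bar q/\lambda\le\tfrac12(k_1^2+k_2^2)+O(1)\le0.65\,k_2^2+O(1).$$

Thus $\bar q/\lambda<k_2^2$ for small $\Gamma$. Then $F_{k_i}\ge(k_i^2-\bar q/\lambda)C$ is positive definite for $i\ge2$, and (9) applies.

(c) For $i<n$, $F_{k_i}$ is positive definite by Theorem 1(b). Let $i>n$, and let $W$ minimize $F_{k_i}$ under $C=1$. Then $W$ minimizes $P+2k_i^2B$, so the Lemma gives $P(W)\le\kappa^4+0.88k_i^2$.

Put $K=k_nk_{n+1}$. The hypothesis gives $K>1.062\kappa^2$. Moreover $\kappa^2>15.4$, $k_{n+1}^2<2K$ and $k_n^2>K/2>0.88$. Therefore

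$$k_i^2(k_n^2-0.88)\ge k_{n+1}^2(k_n^2-0.88)>K(K-1.76)>1.062\cdot0.947\,\kappa^4>\kappa^4 .$$

Hence $P(W)<k_n^2k_i^2$, and (4) gives $F_{k_i}(W)>F_{k_n}(W)$. By (6), $F_{k_i}(W)>0$. Since $W$ is the minimizer, $F_{k_i}$ is positive definite. Now (9) and (8) complete the proof. ∎

For a uniform gradient, $\lambda^2\le G$, so $\kappa\to\beta$ as $G\to0$. Since $0.97s_1/\beta>1.28$, a single convection does occur at $r/h=1.28$. **The best constant valid for all profiles and viscosities thus lies between 1.28 and 1.321.**

I now express the transition by quantities that an experiment controls. Let $M$ be the excess mass of the droplet. Suppose that it is distributed with a uniform gradient, the excess density falling to zero at the bottom. Then $M=\pi r^2h\,\delta\rho/2$, and

$$G\Gamma^2=N,\qquad N=\frac{2g\rho_0M}{\pi\mu^2}.$$

The number $N$ contains neither $r$ nor $h$. For a given droplet and liquid, the phase boundaries in the $(r,h)$ plane are therefore straight lines through the origin, even when inertia is important. Define

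$$\lambda_-=\frac{639\,\Gamma^{-4}-238}{11.52},\qquad N_-(\Gamma)=\lambda_-\big(\Gamma^2\lambda_-+50.5+19.7\,\Gamma^2\big),$$

$$\lambda_+=\frac{723\,\Gamma^{-4}-237}{\pi^2},\qquad N_+(\Gamma)=\lambda_+\big(\Gamma^2\lambda_++64+23.1\,\Gamma^2\big).$$

**Corollary.** *For a uniform gradient, the convection is single if $\Gamma\le1.28$ and $N\le N_-(\Gamma)$. It is not single if $\Gamma\le1.321$ and $N\ge N_+(\Gamma)$.*

*Proof.* Suppose $\Gamma\le1.28$ and $\kappa\Gamma>0.97s_1$. Then $\kappa^4>639/\Gamma^4$, and (7) gives $\lambda>\lambda_->0$. A driving component satisfies

$$0\ge F_k/C\ge2\kappa^2+2\pi^2+\lambda-G/\lambda .$$

Since $2\kappa^2\Gamma^2>50.5$, this yields $N>N_-$. The first claim now follows from Theorem 2(c).

Suppose instead that $\kappa\Gamma\le s_1$. Then $\kappa^4\le k_1^2k_2^2<723/\Gamma^4$, and (7) gives $\lambda<\lambda_+$. Inequality (6) with $W=U$ gives

$$G/\lambda\le\lambda+k_1^2+k_2^2+2B(U).$$

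Since $\xi_1^2+\xi_2^2<64$, this yields $N<N_+$. The second claim follows from Theorem 2(a). ∎

Both $N_\pm$ decrease with $\Gamma$ in these ranges. For large $N$, they place the transition between $3.8N^{-1/6}$ and $4.2N^{-1/6}$. The critical $r/h$ is thus of order $\mu^{1/3}$ at low viscosity and saturates near 1.3 at high viscosity. Within linear theory, this answers the question on viscosity raised in [4].

In [4], a droplet of 0.2 ml and density 1.40 g/ml was placed on a solution of density 1.21 g/ml, so $M=0.038$ g. The viscosity was not reported. The stated recipe, equal masses of glycerine and water, suggests about 6 mPa s. The stated density would suggest about 60 mPa s. The table gives the bounds from the Corollary and Theorem 2(a) for both values, and for one lower value.

| $\mu$ (mPa s) | $N$ | single for $r/h\le$ | not single for $r/h\ge$ |
|---|---|---|---|
| 60 | $80$ | 1.25 | 1.321 |
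| 6 | $7.97\times10^3$ | 0.89 | 0.98 |
| 2 | $7.17\times10^4$ | 0.61 | 0.68 |

For example, the middle row follows from $N_-(0.89)>8100$ and $N_+(0.98)<7800$. It is close to the observed $r/h=1$, with no fitted parameter. The conditions quoted in the text and captions of [4] have $r/h=0.50$ to $0.77$ for fractals and $1.325$ to $2.5$ for cells. They fall on the predicted sides for either estimate of the viscosity.

Lastly, I consider how the convection determines the motion of the surface. When the bottom is stress-free and the side wall remains no-slip, this can be answered exactly. The solution is an axisymmetric counterpart of the separable problem in [2]. The condition $W'(1)=0$ is dropped, and (2)–(6), (8) and (9) are unchanged.

**Theorem 3.** *Take a uniform gradient and a stress-free bottom, so that $\kappa^4=\pi^4+\pi^2\lambda$. If $s_{n-1}<\kappa\Gamma<s_n$, the fastest axisymmetric mode has exactly $n$ concentric convections. Its radial surface velocity changes sign on exactly $n-1$ circles, and $I>0$ if and only if $n=1$.*

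*Proof.* Expand $\mathbf u$ in the admissible fields $(\mathbf v_m\cos m\pi z,\,w_m\sin m\pi z)$. The form $F$ splits into non-negative terms, which must all vanish. A nonzero term with $m=0$ is positive. A nonzero term with $m\ge2$ is also positive, because it strictly exceeds the value of $F$ at the admissible field $(m^{-1}\mathbf v_m\cos\pi z,\,w_m\sin\pi z)$. Thus $W_j=c_j\sqrt2\sin\pi z$ and $F_{k_j}(W_j)=c_j^2f(k_j)$, where

$$f(k)=\kappa^4/k^2+k^2+2\pi^2+\lambda-G/\lambda .$$

For $i\ne n$, (4) and the hypothesis give $f(k_i)>f(k_n)$. Hence $f(k_i)>0$ by (6), and $f(k_n)<0$ by (9). With $k_0=0$, it follows that

$$f(k)=\frac{(k^2-a^2)(k^2-b^2)}{k^2},\qquad k_{n-1}<a<k_n<b<k_{n+1}.$$

Varying $\mathbf u$ by the fields (5) shows that $c_jf(k_j)$ is independent of $j$. So $c_j$ is a nonzero multiple of $1/f(k_j)$, and (8) gives the claim on $I$.

By Lommel's integral, $aJ_0(ax)/J_1(a\Gamma)$ has mean $2/\Gamma$ and coefficient $2a^2/[\Gamma(a^2-k_j^2)]$ on $\varphi_j$. Subtracting the same function with $b$ leaves mean zero and coefficients $2(b^2-a^2)/[\Gamma f(k_j)]$. Therefore, up to a constant factor,

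$$\psi=x\,\Psi(x)\sin\pi z,\qquad \Psi=\frac{y_a(x)}{y_a(\Gamma)}-\frac{y_b(x)}{y_b(\Gamma)},\qquad y_a=J_1(ax),\quad y_b=J_1(bx).$$

The radial surface velocity is $-\pi\Psi$.

It remains to count the zeros of $\Psi$. In $(0,\Gamma)$, $y_a$ has $n-1$ zeros and $y_b$ has $n$. The Wronskian $\omega=x(y_ay_b'-y_a'y_b)$ satisfies $\omega'=(a^2-b^2)xy_ay_b$. It vanishes at $0$, and also at $\Gamma$ because $w=0$ there.

The zeros of $y_a$ cut $(0,\Gamma)$ into $n$ intervals. Suppose that $y_b$ had no zero in one of them, and choose signs so that $y_a,y_b>0$ there. Then $\omega$ would decrease strictly from a non-positive to a non-negative value, which is impossible. So each interval contains exactly one zero of $y_b$.

Both functions are positive near $0$, so this interlacing gives $\omega<0$ at every interior zero of $y_ay_b$. These are all the interior critical points of $\omega$, and hence $\omega<0$ on $(0,\Gamma)$. Thus $y_b/y_a$ decreases strictly on each interval, starting from $b/a$ or $+\infty$. It tends to $-\infty$ on the first $n-1$ intervals, and to the negative value $y_b(\Gamma)/y_a(\Gamma)$ on the last. It takes that value exactly $n-1$ times in $(0,\Gamma)$, so $\Psi$ has exactly $n-1$ zeros, all simple. ∎

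Choose the sign of the mode so that the center sinks. For $n=1$, the whole surface is carried toward the center, as the branches of the fractal are in [4]. For $n\ge2$, the surface splits into regions that exchange no material, and liquid sinks at more than one place.

The theory has limits. It is linear, whereas the observed flow has finite amplitude, and the uniform gradient only idealizes the stage at which heavy liquid has spread through the depth. The table is therefore a comparison with a model. Theorems 2 and 3 assume axisymmetry, and a side-by-side mode can grow faster in narrow tubes [8,9]. The fractal dimension 1.88 is not derived. The most direct test would be to repeat the phase diagram of [4] at several measured viscosities.

## 4. SUMMARY

I studied how the case selects the vertical convection in linear Rayleigh-Taylor instability. In any star-shaped case, the depth bounds the horizontal scale of the fastest mode. In a no-slip beaker, the fastest axisymmetric mode is not a single convection at $r/h\ge1.321$, whatever the density profile and viscosity, and the best such constant is at least 1.28. For a uniform gradient, the transition depends only on $N=2g\rho_0M/(\pi\mu^2)$ and lies between explicit bounds. The observed boundary $r=h$ is consistent with one member of this family.

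## References

1. G. S. Charlson and R. L. Sani, Thermoconvective instability in a bounded cylindrical fluid layer, *Int. J. Heat Mass Transfer* **13** (1970) 1479.
2. P. G. Drazin, On the effects of side walls on Bénard convection, *Z. Angew. Math. Phys.* **26** (1975) 239.
3. M. Shimokawa and S. Ohta, Annihilative fractals of coffee on milk formed by Rayleigh-Taylor instability, arXiv:0809.2458 (2008).
4. M. Shimokawa, Surface pattern determined by vertical convection on Rayleigh-Taylor instability, arXiv:1110.6018 (2011).
5. M. Shimokawa, H. Kitahata and T. Sakurai, Size distribution of cell pattern observed in gravitational instability, *Phys. Rev. E* **87** (2013) 012903.
6. M. Shimokawa and T. Takami, Wavelength analysis of interface between two miscible solutions observed in formation of fractal pattern, *J. Phys. Soc. Jpn.* **83** (2014) 044001.
7. G. K. Batchelor and J. M. Nitsche, Instability of stratified fluid in a vertical cylinder, *J. Fluid Mech.* **252** (1993) 419.
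8. S. H. Vanaparthy, E. Meiburg and D. Wilhelm, Density-driven instabilities of miscible fluids in a capillary tube: linear stability analysis, *J. Fluid Mech.* **497** (2003) 99.
9. H. Sweeney, R. R. Kerswell and T. Mullin, Rayleigh-Taylor instability in a finite cylinder: linear stability analysis and long-time fingering solutions, *J. Fluid Mech.* **734** (2013) 338.
10. T. Chu, B. Wilfong, T. Koehler, R. M. McMullen and S. H. Bryngelson, Coupled Rayleigh-Taylor and Faraday instabilities in vertically vibrated cylindrical containers, arXiv:2607.28932 (2026).
11. S. Chandrasekhar, *Hydrodynamic and Hydromagnetic Stability* (Oxford University Press, 1961), Chap. X.
12. Y. Guo and I. Tice, Linear Rayleigh-Taylor instability for viscous, compressible fluids, *SIAM J. Math. Anal.* **42** (2010) 1688.
13. D. M. Henderson and J. W. Miles, Surface-wave damping in a circular cylinder with a fixed contact line, *J. Fluid Mech.* **275** (1994) 285.
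14. H. K. Moffatt, Viscous and resistive eddies near a sharp corner, *J. Fluid Mech.* **18** (1964) 1.
15. S. P. Timoshenko and J. M. Gere, *Theory of Elastic Stability* (McGraw-Hill, 1961).
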